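# Kähler differentials of Galois defect extensions by Newton interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky, Kuhlmann and Rzepka proved that a Galois defect extension $L|K$ of prime degree $p$, with ramification ideal $I$, satisfies $\Omega_{\mathcal O_L|\mathcal O_K}\cong I/I^p$. They used this to characterize independent defect. We give a short self-contained proof that works in all ranks and in both equal and mixed characteristic. Newton interpolation determines the ring $\mathcal O_L\otimes_{\mathcal O_K}\mathcal O_L$, and the differentials and the trace ideal can be read off from it. The universal derivation is the truncated logarithm of a generator of the Galois group.

## 1. Introduction

Let $(L|K,v)$ be a Galois defect extension of prime degree $p$. This means that $L|K$ is cyclic of degree $p$, that $v$ is the only extension of $v|_K$ to $L$, and that $K$ and $L$ have the same value group $\Gamma$ and the same residue field. The residue characteristic is then $p$, by Ostrowski's lemma. We make no assumption on the rank, on henselianity, or on roots of unity.

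Let $A\subset B$ be the valuation rings of $K$ and $L$, with maximal ideals $\mathfrak m_A$ and $\mathfrak m$. Fix a generator $\sigma$ of $G=\operatorname{Gal}(L|K)$. Uniqueness of the extension gives $v\circ\sigma=v$. Put
$$
\Delta=\sigma-1,\qquad I=\Big(\frac{\Delta y}{y}\ \Big|\ y\in L^\times\Big)\subseteq B,\qquad \Sigma=\Big\{v\frac{\Delta y}{y}\ \Big|\ y\in L\setminus K\Big\}.
$$

For an ideal $\mathfrak a$ of $B$, let $G_{\mathfrak a}$ consist of those $\tau\in G$ with $(\tau y-y)/y\in\mathfrak a$ for all $y\in L^\times$. A nonzero proper ideal $\mathfrak a$ is a *ramification ideal* if $G_{\mathfrak b}\neq G_{\mathfrak a}$ for every ideal $\mathfrak b\subsetneq\mathfrak a$.

The main theorem is the following.

**Theorem A.** *The ideal $I$ is the unique ramification ideal of $(L|K,v)$, and there is an isomorphism of $B$-modules*
$$
\Omega_{B|A}\xrightarrow{\ \sim\ } I/I^p,\qquad db\longmapsto \sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}\,\Delta^jb \pmod{I^p}.
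$$

For a convex subgroup $H$ of $\Gamma$, let $\mathfrak m_H=\{x\in L\mid vx>H\}$. This is the maximal ideal of the coarsening $v_H$ of $v$ with value group $\Gamma/H$. Call $H$ *strongly convex* if $H\ne\Gamma$ and $\Gamma/H$ has no least positive element. The extension has *independent defect* if $\Sigma=\{\gamma\in\Gamma\mid\gamma>H\}$ for a strongly convex $H$.

Let $\Gamma_p=\Gamma$ if $\operatorname{char}K=p$. Otherwise let $\Gamma_p$ be the smallest convex subgroup containing $vp$. Write $\operatorname{Tr}$ for the trace of $L|K$.

**Theorem B.**

1. *We have $p\in I^{p-1}$ and $\operatorname{Tr}(B)=\operatorname{Tr}(\mathfrak m)=(I\cap K)^{p-1}$.*
2. *The following are equivalent:*
   - *(a) the extension has independent defect;*
   - *(b) $I=\mathfrak m_H$ for a strongly convex $H$;*
   - *(c) $I^p=I$;*
   - *(d) $\Omega_{B|A}=0$;*
   - *(e) $\operatorname{Tr}(\mathfrak m)=\mathfrak m_H\cap K$ for a strongly convex $H$.*

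   *When they hold, the subgroups $H$ in (a), (b) and (e) coincide, and the localization $B_I$ is the valuation ring of $v_H$.*
3. *If $\Gamma_p$ is archimedean and $I$ is prime, then $I=\mathfrak m$. In particular, only $H=\{0\}$ can occur in part 2 when $\Gamma_p$ is archimedean.*
4. *If $\mathfrak m$ annihilates $\Omega_{B|A}$, then $\Omega_{B|A}=0$.*

### Previous results

The isomorphism $\Omega_{B|A}\cong I/I^p$ and Theorem B are due to Cutkosky, Kuhlmann and Rzepka [CKR, Theorems 1.2, 1.4 and 1.5]. In characteristic $0$ they assume that $K$ contains the $p$-th roots of unity.

Their proof first shows that the extension is *pure*: the values of polynomials of degree less than $p$ in a generator are determined by approximations of that generator from $K$. This step uses results on approximation types and on henselizations. A lemma of Kaplansky then exhibits $B$ as the union of a chain of rings $A[x]$, and $\Omega_{B|A}$ is computed as a direct limit. Finally, the answer is expressed in terms of $I$ using formulas from [KR], separately for Artin–Schreier and Kummer extensions.

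For henselian $K$, Thatte [T1, T2] had earlier constructed such chains from Artin–Schreier and Kummer generators and used them to study the differentials. In particular, she proved that $db\mapsto\Delta b$ induces an isomorphism $\Omega_{B|A}/I\Omega_{B|A}\cong I/I^2$. She treated fields without roots of unity by tame descent.

Novacoski and Spivakovsky [NS] computed $\Omega_{B|A}$ for pure extensions of any degree, using key polynomials. Novacoski [N] gives short derivations of the chain and of the ramification ideal from purity, and extends the trace formula to pure defect extensions. This is the shortest earlier route that I know. It still requires a proof of purity and a computation along the chain. For cotangent complexes of more general extensions, see Maex [M].

### What is new

The contribution of this paper is the proof, together with two explicit formulas that it produces: the description of $B\otimes_AB$ in Proposition 2, and the formula for the universal derivation in Theorem A. I have not found either formula in the literature.

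The proof never presents $B$ as an $A$-algebra. It therefore needs no purity, approximation theory, henselization or direct limits, and it does not distinguish Artin–Schreier from Kummer extensions. Beyond elementary valuation theory, it uses three textbook facts.

- **(F1)** A torsion-free module over a valuation ring is flat.
- **(F2)** For a finite Galois extension, $a\otimes b\mapsto(a\,\tau b)_{\tau\in G}$ is a ring isomorphism $L\otimes_KL\to\prod_GL$.
- **(F3)** If $J$ is the kernel of the multiplication map $B\otimes_AB\to B$, then $\Omega_{B|A}=J/J^2$, and $db$ is the class of $1\otimes b-b\otimes1$.

Some ingredients have precedents. The observations in Lemma 1 are essentially contained in [T1, §§3–4]. Divided differences along an orbit of $\sigma$ are used in [KL] and [T1, §3] to prove that a ring is monogenic over its invariants when the elements $\Delta b$ generate a principal ideal. The study of integral structures inside $L\otimes_KL$ is familiar from the Galois module theory of local fields; see for instance [B].

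Sections 2 and 3 prove Theorem A, and Section 4 proves Theorem B. Section 5 is not needed for either theorem. It recovers the chain of rings $A[x]$ as a corollary, and gives a brief proof of the general presentation theorem [CKR, Theorem 1.1].

## 2. The ramification ideal

Among finitely many elements of $B$, one of least value divides all the others. Hence every element of an ideal is a multiple of one of its given generators. Likewise, every element of $I^j$ is a multiple of $a^j$ for some $a\in I$. We set $I^0=B$.

**Lemma 1.**

- *(i) $\Delta^jy\in yI^j$ for all $y\in L$ and $j\ge0$.*
- *(ii) $v(\sigma^jy-\sigma^iy)=v(\Delta y)$ for all $y\in L$ and $i\not\equiv j\pmod p$.*
- *(iii) For every $a\in I$ there is $x\in\mathfrak m$ with $v(\Delta x)=va$.*
- *(iv) $I=\mathfrak mI$, the set of values of nonzero elements of $I$ is $\Sigma$, and $I$ is the unique ramification ideal.*

*Proof.* (i) By definition, $\Delta y\in yI$ for every $y\in L$. Iterate.

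(ii) For $0<k<p$, the identity $\sigma^ky-y=\sum_{l=0}^{k-1}\sigma^l\Delta y$ gives $v(\sigma^ky-y)\ge v(\Delta y)$. Since $\sigma^k$ also generates $G$, equality follows by symmetry. Now apply $\sigma^i$.

(iii) We may assume $a\neq0$. Choose $y\in L^\times$ with $v(\Delta y/y)\le va$. Multiplying $y$ by an element of $K^\times$ does not change $\Delta y/y$, so we may assume $vy=0$. Choose $t\in A$ with $vt=va-v(\Delta y)$. The residue fields agree, so $x=ty-c$ lies in $\mathfrak m$ for some $c\in A$. Then $\Delta x=t\Delta y$ has value $va$.

(iv) Take $0\ne a\in I$ and $x$ as in (iii). Write $x=sx'$ with $s\in\mathfrak m_A$ and $x'\in B$. Then $\Delta x=s\Delta x'\in\mathfrak mI$, so $a\in\mathfrak mI$. Also $va=v\big(\Delta(1+x)/(1+x)\big)\in\Sigma$. This proves the first two claims.

In particular $I$ is proper, and it is nonzero because $\sigma\neq1$. By (ii), $G_{\mathfrak a}$ equals $G$ if $\mathfrak a\supseteq I$ and is trivial otherwise. This proves the last claim. ∎

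## 3. The tensor square and the differentials

Let $F$ be the ring of all functions $\{0,1,\dots,p-1\}\to L$. By (F1), $B\otimes_AB$ embeds in $B\otimes_AL=L\otimes_KL$. By (F2), we may identify the latter ring with $F$ through
$$
(a\otimes b)(i)=a\,\sigma^ib .
$$
Thus $B\otimes_AB$ is a subring of $F$. Its left factor consists of the constant functions with values in $B$, and the multiplication map is $f\mapsto f(0)$.

Let $T\in F$ be the function $T(i)=i$. Since $(p-1)!$ is a unit of $B$, the functions $\binom Tj$ are defined for $0\le j<p$. The function $\binom Tj$ vanishes at $0,\dots,j-1$ and equals $1$ at $j$, so these functions form an $L$-basis of $F$. Expanding $\sigma^i=(1+\Delta)^i$ gives Newton's formula
$$
1\otimes y=\sum_{j=0}^{p-1}(\Delta^jy)\binom Tj\qquad(y\in L).\tag{1}
$$

**Proposition 2.** *Inside $F$,*
$$
B\otimes_AB=\bigoplus_{j=0}^{p-1}I^j\binom Tj=\bigoplus_{j=0}^{p-1}I^j\,T^j .
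$$

*Proof.* Each of $T^j$ and $\binom Tj$ is a $B$-linear combination of the members of the other family with index at most $j$. Since the ideals $I^j$ decrease, the two direct sums are equal. Call this $B$-module $R$. By (1) and Lemma 1(i), we have $B\otimes_AB\subseteq R$.

Conversely, let $0\le j<p$, and suppose that $f\in R$ vanishes at all $i<j$. Then $f(j)$ is the coefficient of $\binom Tj$ in $f$, so $f(j)\in I^j$. By Lemma 1(iii), there is $x\in B\setminus A$ with $f(j)\in(\Delta x)^jB$. Consider
$$
g=\prod_{i=0}^{j-1}\big(1\otimes x-\sigma^ix\otimes1\big)\in B\otimes_AB,
$$
where $g=1$ if $j=0$. This function vanishes at all $i<j$. By Lemma 1(ii),
$$
g(j)=\prod_{i=0}^{j-1}(\sigma^jx-\sigma^ix)
$$
has value $j\,v(\Delta x)$. Hence $c=f(j)/g(j)$ lies in $B$, and $f-cg\in R$ vanishes at all $i\le j$.

Starting with any $f\in R$, apply this step for $j=0,\dots,p-1$. We reach the zero function after subtracting only elements of $B\otimes_AB$. Therefore $f\in B\otimes_AB$. ∎

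**Proof of Theorem A.** The first assertion is in Lemma 1(iv). By Proposition 2, the kernel $J$ of evaluation at $0$ on $B\otimes_AB$ satisfies
$$
J=\bigoplus_{j=1}^{p-1}I^jT^j,\qquad J^2=\sum_{k=2}^{2p-2}I^kT^k .
$$
Let $\lambda\colon F\to L$ take the coefficient of $T$ in the basis $1,T,\dots,T^{p-1}$. It maps $J$ onto $I$. Its kernel on $J$ is $\bigoplus_{2\le j<p}I^jT^j$, which lies in $J^2$. Hence $\lambda$ induces an isomorphism
$$
J/J^2\cong I/\lambda(J^2).
$$

For $2\le k<p$ we have $\lambda(T^k)=0$. In $F$ we have the relation
$$
T(T-1)\cdots(T-p+1)=0 .
$$
It shows that $\lambda(T^k)$ is an integer for every $k\ge p$, and that $\lambda(T^p)=(-1)^p(p-1)!$, which is a unit of $B$. Consequently
$$
\lambda(J^2)=\sum_{k=p}^{2p-2}\lambda(T^k)\,I^k=I^p .
$$
By (F3), $\Omega_{B|A}\cong I/I^p$. The formula for the image of $db$ follows from (1), because $\lambda\big(\binom Tj\big)=(-1)^{j-1}/j$ for $1\le j<p$. ∎

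## 4. The trace and independent defect

**Proof of Theorem B.** Since $vK=vL$, extension and contraction are inverse bijections between the ideals of $A$ and those of $B$. They preserve products, and $\mathfrak m=\mathfrak m_AB$.

*Part 1.* The $L$-linear map $f\mapsto\sum_{i=0}^{p-1}f(i)$ sends $a\otimes b$ to $a\operatorname{Tr}(b)$, and sends $\binom Tj$ to $\binom p{j+1}$. Applying it to Proposition 2 gives
$$
B\cdot\operatorname{Tr}(B)=\sum_{j=0}^{p-1}\binom p{j+1}I^j=pB+I^{p-1}.
$$
Now apply the same map to (1), for a nonzero $y$ of trace zero. By Lemma 1(i),
$$
0=\sum_{j=0}^{p-1}\binom p{j+1}\frac{\Delta^jy}{y}\in p(1+I)+I^{p-1}.
$$
The elements of $1+I$ are units, so $p\in I^{p-1}$. Thus $B\cdot\operatorname{Tr}(B)=I^{p-1}$.

Next, $\operatorname{Tr}(\mathfrak m)=\mathfrak m_A\operatorname{Tr}(B)$, so Lemma 1(iv) gives $B\cdot\operatorname{Tr}(\mathfrak m)=\mathfrak mI^{p-1}=I^{p-1}$. Contracting both identities to $A$ proves part 1.

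*Part 2.* Lemma 1(iv) gives (a)⇔(b), with the same $H$. Theorem A gives (c)⇔(d).

We prove (b)⇔(c). Since $I^p\subseteq I^2\subseteq I$, condition (c) is equivalent to $I^2=I$. If $x,y\in B\setminus I$, then $vx$ and $vy$ are smaller than every value on $I$, so $xy\notin I^2$. Thus $I^2=I$ forces $I$ to be prime.

The nonzero primes of $B$ are the ideals $\mathfrak m_H$ with $H$ a proper convex subgroup, and $B_{\mathfrak m_H}$ is the valuation ring of $v_H$. Its maximal ideal $\mathfrak m_H$ equals its own square exactly when every positive element of $\Gamma/H$ is a sum of two positive elements. This says that $\Gamma/H$ has no least positive element. We obtain (b)⇔(c) and the assertion about $B_I$.

By part 1, the equation in (e) is equivalent to $I^{p-1}=\mathfrak m_H$. If (b) holds, then $I^2=I$, so $I^{p-1}=I=\mathfrak m_H$. Conversely, if $I^{p-1}=\mathfrak m_H$, then primality gives $I\subseteq\mathfrak m_H=I^{p-1}\subseteq I$. Hence (b)⇔(e), with the same $H$.

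*Part 3.* If $I$ is prime, then $I=\mathfrak m_H$ with $H\ne\Gamma$. In characteristic $0$ we also have $vp>H$, since $p\in I$. In either characteristic, $H$ is therefore a proper convex subgroup of $\Gamma_p$. If $\Gamma_p$ is archimedean, this forces $H=\{0\}$.

*Part 4.* Theorem A and the equality $\mathfrak mI=I$ give $\mathfrak m\,\Omega_{B|A}=\Omega_{B|A}$. ∎

## 5. Two complements

### 5.1. Recovering the chain of monogenic rings

The earlier proofs rest on the following descriptions of $I$ and $B$. Here they follow from Proposition 2.

**Corollary 3.** *Let $\theta\in L\setminus K$ and $M=B\cap(K+K\theta)$. Then $I$ is generated by the elements $\Delta\theta/(\theta-c)$ with $c\in K$. The rings $A[x]$, for $x\in M$, form a chain with union $B$.*

*Proof.* Let $0\neq a\in I$ and put
$$
w=\frac a{\Delta\theta}\,(1\otimes\theta-\theta\otimes1)=\sum_{j=1}^{p-1}a\,\frac{\Delta^j\theta}{\Delta\theta}\binom Tj .
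$$
By Lemma 1(i), applied to $\Delta\theta$, the $j$-th coefficient lies in $I^j$. So $w\in B\otimes_AB$ by Proposition 2. Also $w\in B\otimes_A(K+K\theta)$. Tensoring with a flat module preserves finite intersections, so $w\in B\otimes_AM$.

Write $w=\sum_k b_k\otimes x_k$ with $b_k\in B$ and $x_k\in M$. Then $a=w(1)-w(0)=\sum_kb_k\Delta x_k$. Hence $a\in B\,\Delta x$ for some $x=t(\theta-c)\in M$, where $t\in K^\times$ and $c\in K$. Since $\Delta x=x\cdot\Delta\theta/(\theta-c)$ and $\Delta\theta/(\theta-c)\in I$, the first assertion follows.

Let $x=t\theta+c$ and $x'=t'\theta+c'$ lie in $M\setminus A$, with $vt\ge vt'$. Then $x-(t/t')x'\in B\cap K=A$, so $A[x]\subseteq A[x']$. The rings therefore form a chain. Let $C$ be its union.

By the preceding argument, the elements $x$ in the proof of Proposition 2 can be chosen in $M$. That proof then gives $B\otimes_AC=B\otimes_AB$. The map $A\to B$ is flat and local, hence faithfully flat, so $C=B$. ∎

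### 5.2. The general presentation theorem

Our proof of Theorem A bypasses [CKR, Theorem 1.1]. For completeness, we prove that statement too, by writing down two inverse maps. This is only a streamlining: essentially the same isomorphism appears in [CKR] and [NS]. The notation of this subsection is independent of the preceding sections.

**Theorem C.** *Let $L|K$ be a field extension of degree $n$. Let $A\subseteq B$ be an integral extension of domains with fraction fields $K$ and $L$, with $A$ normal. Suppose that $B=\bigcup_{\alpha\in S}A[b_\alpha]$, where $S$ is totally ordered and each $b_\alpha$ generates $L|K$. Suppose that there are nonzero $a_\alpha\in A$ such that, for $\alpha\le\beta$,*
$$
a_\alpha/a_\beta\in A\qquad\text{and}\qquad b_\alpha\in(a_\alpha/a_\beta)\,b_\beta+A .
$$
*Let $h_\alpha$ be the minimal polynomial of $b_\alpha$ over $K$, and define the $B$-ideals $U=(a_\alpha\mid\alpha\in S)$ and $V=(h_\alpha'(b_\alpha)\mid\alpha\in S)$. Then*
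$$
\Omega_{B|A}\cong U/UV .
$$
*Moreover, $V=a_\gamma^{1-n}h'_\gamma(b_\gamma)\,U^{n-1}$ for every $\gamma\in S$.*

*Proof.* By normality, $h_\alpha\in A[X]$. Fix $\gamma$, put $z=b_\gamma/a_\gamma$, and let $h$ be the minimal polynomial of $z$. Every $b_\alpha$ lies in $a_\alpha z+K$, so
$$
h'_\alpha(b_\alpha)=a_\alpha^{n-1}h'(z).
$$
Thus the ideals $a_\alpha B$ and $h'_\alpha(b_\alpha)B$ both increase with $\alpha$. This gives the formula for $V$, and shows that $UV$ is generated by the elements $a_\alpha h'_\alpha(b_\alpha)$.

For $\alpha\le\beta$ we have $db_\alpha=(a_\alpha/a_\beta)\,db_\beta$. So the $B$-linear maps $a_\alpha B\to\Omega_{B|A}$ with $a_\alpha\mapsto db_\alpha$ are compatible. Since $h'_\alpha(b_\alpha)\,db_\alpha=0$, they induce a surjection $\psi\colon U/UV\to\Omega_{B|A}$.

Define a $K$-linear map $\partial\colon L\to L$ by $\partial(r(z))=r'(z)$ for $r\in K[X]$ of degree less than $n$. For $g\in A[X]$, write $g=qh_\alpha+r$ in $A[X]$ with $\deg r<n$. Then
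$$
\partial(g(b_\alpha))=a_\alpha r'(b_\alpha)\equiv a_\alpha g'(b_\alpha)\pmod{UV}.
$$
Any two elements of $B$ lie in a common $A[b_\alpha]$. Hence $\partial$ induces an $A$-derivation $B\to U/UV$ sending $b_\alpha$ to $a_\alpha$. The associated map $\Omega_{B|A}\to U/UV$ is a left inverse of $\psi$, so $\psi$ is an isomorphism. ∎
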